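\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\la}{\mathfrak a}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathrm F}
\newcommand{\G}{\mathrm G}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}
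\theoremstyle{remark}
\newtheorem*{Rq}{Remark}

\title[Semi-invariants of In\"on\"u-Wigner contractions]{Sharpness of the lower bound and polynomiality for semi-invariants of In\"on\"u-Wigner contractions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p$ be a proper parabolic subalgebra of a simple Lie algebra $\g$, and let $\tilde\p$ be the In\"on\"u-Wigner contraction in which the nilpotent radical of $\p$ is made abelian. Fauquant-Millet gave a lower bound for the formal character of the algebra $Sy(\tilde\p)$ of symmetric semi-invariants, assuming that this character exists. We show that it always exists. We determine when the bound is attained, for all maximal parabolic subalgebras and for all parabolic subalgebras outside type A. We also determine the maximal parabolic subalgebras for which $Sy(\tilde\p)$ is polynomial. In the classical types, every maximal parabolic subalgebra has both properties.
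\end{abstract}

\maketitle

\section{Introduction.}

We work over an algebraically closed field $\Bbbk$ of characteristic zero.

\subsection{The aim of the paper.}\label{aim}

Let $\g$ be a simple Lie algebra, with Cartan subalgebra $\h$ and set of simple roots $\pi$, numbered as in \cite{B}. A subset $\pi'\subsetneq\pi$ defines a parabolic subalgebra $\p=\rr\oplus\m$, with Levi factor $\rr$ and nilpotent radical $\m$. Setting the bracket on $\m$ to zero and keeping the other brackets gives the contraction $\tilde\p=\rr\ltimes(\m)^a$. Our subject is the algebra $Sy(\tilde\p)$ spanned by the semi-invariants of $\tilde\p$ in $S(\tilde\p)$.

The main result of \cite{F1} leads to the inequality
\begin{equation}\label{bound}
B_{\pi'}:=\prod_{\Gamma\in E(\pi')}(1-e^{\delta_\Gamma})^{-1}\le \ch Sy(\tilde\p),
\end{equation}
provided the weight spaces of $Sy(\tilde\p)$ are finite dimensional. The notation is recalled in subsection \ref{lower}. It is hoped in \cite{F1} that, for maximal $\p$, equality holds in (\ref{bound}) and $Sy(\tilde\p)$ is polynomial. We settle both questions in every type. We write $({\rm X}_N,s)$ for the case where $\g$ has type ${\rm X}_N$ and $\pi\setminus\pi'=\{\alpha_s\}$.

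\begin{thm}
\begin{enumerate}[(i)]
\item For every $\p$, the weight spaces of $Sy(\tilde\p)$ are finite dimensional and $B_{\pi'}\le\ch Sy(\p)\le\ch Sy(\tilde\p)$.
\item Let $\p$ be maximal. Equality holds in (\ref{bound}) if and only if $[\m,[\m,\m]]=0$ and $\p$ is neither $(\F_4,4)$ nor $(\E_8,8)$. The algebra $Sy(\tilde\p)$ is polynomial if and only if equality holds in (\ref{bound}) or $\p$ is $(\G_2,1)$.
\item Let $\p$ be non maximal and $\g$ not of type ${\rm A}$. Equality holds in (\ref{bound}) if and only if $\g$ has type ${\rm D}_N$ and either $\pi\setminus\pi'=\{\alpha_{N-1},\alpha_N\}$, or $N$ is even and $\pi\setminus\pi'$ is $\{\alpha_1,\alpha_{N-1}\}$ or $\{\alpha_1,\alpha_N\}$.
\item In all cases of equality in (ii) and (iii), $Sy(\tilde\p)$ is a polynomial algebra on generators of weights $\delta_\Gamma$, $\Gamma\in E(\pi')$. They can be taken to be the components of highest degree in $\m$ of free generators of $Sy(\p)$.
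\end{enumerate}
\end{thm}

So the hope of \cite{F1} is correct for every maximal parabolic subalgebra of classical type. In the exceptional types it is correct exactly for
\[(\G_2,2),\quad(\F_4,1),\quad(\E_6,s)\ (s\ne4),\quad(\E_7,s)\ (s=1,2,6,7),\quad(\E_8,1).\]

The closest earlier results are due to Fauquant-Millet, who uses adapted pairs. She treats the even maximal parabolic subalgebras of type B in \cite{F2}. In \cite{F3} she obtains equality and polynomiality in type A for three blocks of sizes $a,b,a$ with $a\ne b$. Her method also gives Weierstrass sections, which we do not claim. When $\m$ is abelian, $\tilde\p=\p$ and one is in the setting of \cite{FJ,FL}.

Panyushev and Yakimova \cite{PY2,PY3} classified the semi-direct products $\la\ltimes V$, with $\la$ simple not of type A, whose symmetric invariants are polynomial. Their tables contain the polynomiality for $(\F_4,1)$, $(\E_6,1)$, $(\E_7,1)$, $(\E_7,7)$ and $(\E_8,1)$, which we recover together with the weights. We quote from them the non polynomiality for $(\F_4,4)$ and $(\E_8,8)$.

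We have not been able to decide equality in (\ref{bound}) for all non maximal parabolic subalgebras of type A; subsection \ref{typeA} gives partial results. Nor do we classify the non maximal $\p$ for which $Sy(\tilde\p)$ is polynomial.

\subsection{The method.}

\begin{itemize}
\item In Section \ref{character} we prove (i) and derive two obstructions to equality.
\item In Section \ref{reductions} we set up upper bounds. The initial term of an invariant of a Lie algebra $\q$ at a point $\eta\in\q^*$ is an invariant of the stabiliser $\q_\eta$. This idea comes from \cite{PPY}, and comparing an upper bound with $B_{\pi'}$ is the strategy of \cite{FL,F2}. We iterate the passage to a stabiliser and keep track of a grading. The point $\eta$ need not be regular, so no adapted pair is required.
\item In Sections \ref{classical} and \ref{exceptional} a few such steps give an upper bound equal to $B_{\pi'}$ in each case of equality. The other maximal cases are treated in subsection \ref{negative}.
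\item In Section \ref{nonmax} we exclude the remaining non maximal cases, mostly by finding a semi-invariant whose weight is not dominant.
\end{itemize}

\section{Notation.}

\subsection{General notation.}

For a Lie algebra $\q$ we denote by $\q'$ its derived subalgebra, and we set $Y(\q)=S(\q)^\q$ and $\q_\eta=\{x\in\q\mid\eta([x,\q])=0\}$ for $\eta\in\q^*$. We identify $S(\q)$ with $\Bbbk[\q^*]$. Thus $Sy(\tilde\p)=S(\tilde\p)^{\tilde\p'}$, where $\tilde\p'=\rr'\ltimes(\m)^a$.

Let $z\in\h$ take the value $0$ on $\pi'$ and $1$ on $\pi\setminus\pi'$. Let $\g_i$ be the $i$-eigenspace of $\ad z$, so that $\m=\bigoplus_{i>0}\g_i$. The \emph{level} of a weight $\nu$ is $\nu(z)$. If $\p$ is maximal, the weight of a semi-invariant is determined by its level.

\subsection{The lower bound in the nondegenerate case.}\label{lower}

Let $w_0$ and $w_0'$ be the longest elements of the Weyl groups of $\g$ and $\rr$. Set $j=-w_0$ on $\pi$ and $i=-w_0'$ on $\pi'$. For $\alpha\notin\pi'$, let $i(\alpha)$ be the first term outside $\pi'$ of the sequence $j\alpha,\ j(ij)\alpha,\ j(ij)^2\alpha,\dots$. Let $E(\pi')$ be the set of $\langle ij\rangle$-orbits in $\pi$. For $\Gamma\in E(\pi')$ set
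\[d_\Gamma=\sum_{\gamma\in\Gamma}\varpi_\gamma,\qquad\delta_\Gamma=w_0'd_\Gamma-w_0d_\Gamma .\]
Since the $d_\Gamma$ add up to $\rho$, the $\delta_\Gamma$ add up to the sum $2\rho_\m$ of the roots of $\m$.

\begin{thm}[{\cite[Sections 5--7]{FJ}}]
Each $\delta_\Gamma$ is a nonzero dominant weight orthogonal to $\pi'$, and $B_{\pi'}\le\ch Sy(\p)$. In type ${\rm A}$ this is an equality and $Sy(\p)$ is polynomial.
\end{thm}

This already gives the maximal case in type A, where $\tilde\p=\p$.

\subsection{Semi-direct products.}\label{semi}

We recall some standard facts; see \cite{R} and \cite[Section 2]{PY3}. If $\q=\la\ltimes V$ with $V$ abelian, and $\eta\in V^*$ is extended by zero on $\la$, then
\begin{equation}\label{stab}
\q_\eta=\la_\eta\ltimes(\la.\eta)^\perp,\qquad\text{where }(\la.\eta)^\perp\subset V .
\end{equation}

For $x\in\m$ and $y\in\m^*$, define $\mu(x,y)\in\rr^*$ by $\mu(x,y)(a)=y([a,x])$. A polynomial $f(\xi,y)$ on $\rr^*\times\m^*$ is $\m$-invariant if and only if
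\begin{equation}\label{inv}
\partial_{\mu(x,y)}f(\cdot,y)=0\quad\text{for all }x,y .
\end{equation}
Equivalently, $f(\cdot,y)\in S(\rr_y)$ for all $y$. In particular $Sy(\tilde\p)$ contains $S(\m)^{\rr'}$, whose transcendence degree is at least $\dim\m-\dim\rr'$.

Let $f,g$ be irreducible semi-invariants of weights $\delta,\delta'$. Then $\{f,g\}=g\,\partial_{\delta'}f=-f\,\partial_\delta g$. This forces $\partial_{\delta'}f=0$, by degrees if $f,g$ are not proportional, and because $\{f,f\}=0$ if they are. Irreducible factors of semi-invariants are semi-invariants. Hence $Sy(\tilde\p)=Y(\q)$, where $\q\subset\tilde\p$ is the common kernel of the weights of $Sy(\tilde\p)$. By Proposition \ref{top} below, $\q=\tilde\p'$ whenever the $\delta_\Gamma$ span the dual of the centre of $\rr$. This is the case for maximal $\p$.

\section{The formal character.}\label{character}

\subsection{Finiteness.}\label{finite}

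\begin{prop}
Let $f\in S(\tilde\p)^\m$ be homogeneous of degree $b$ in $\m$. Then its degree in $\rr$ is at most $b\dim\rr$. Consequently the weight spaces of $Sy(\tilde\p)$ are finite dimensional, and nonconstant semi-invariants have positive level.
\end{prop}

\begin{proof}
Fix $x,y_0,y$. Set $\partial_0=\partial_{\mu(x,y_0)}$ and $\partial=\partial_{\mu(x,y)}$, and write $f(\cdot,y_0+ty)=\sum_{i=0}^bt^if_i$. By (\ref{inv}), $\partial_0f_0=0$ and $\partial_0f_i=-\partial f_{i-1}$. So $\partial_0^{i+1}f_i=0$ by induction. Since $f_b=f(\cdot,y)$, we obtain $\partial_0^{b+1}f=0$.

The kernel of the action of $\rr$ on $\m$ is a proper ideal of $\g$, hence is zero. So $\rr^*$ has a basis of vectors $\mu(x,y_0)$. In the corresponding coordinates, each variable occurs in $f$ with degree at most $b$. Finally $S(\tilde\p)^\m$ is graded by the degree in $\m$, and this degree is bounded by the level.
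\end{proof}

\subsection{Highest components.}\label{top}

\begin{prop}
One has $B_{\pi'}\le\ch Sy(\p)\le\ch Sy(\tilde\p)$.
\end{prop}

\begin{proof}
Filter $Sy(\p)$ by the degree in $\m$. The Poisson brackets of $\p$ and $\tilde\p$ differ by terms of lower degree in $\m$. So the highest component of an element of $Sy(\p)$ lies in $Sy(\tilde\p)$ and has the same weight, as in \cite[Theorem 1.1]{PY1}. Thus $\operatorname{gr}Sy(\p)\subset Sy(\tilde\p)$, and Theorem \ref{lower} applies.
\end{proof}

\begin{Rq}
We do not use the map $\tilde\psi$ from which (\ref{bound}) is deduced in \cite{F1}. In the version of October 2023 that map appears to need a correction. Let $\p$ be the Borel subalgebra of $\lsl_3$ and $\theta$ the highest root. The degenerate matrix coefficients attached to $\varpi_1$ and $\varpi_2$ can be normalised to have the same initial term $x_\theta$. Their difference then has initial term $hx_\theta$ with $0\ne h\in\h$, and this is not in $Sy(\tilde\p)=S(\m)$.
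\end{Rq}

\subsection{Two obstructions.}\label{obs}

\begin{lm}
Inequality (\ref{bound}) is strict if $Sy(\tilde\p)$ has a weight which is not dominant. It is also strict if $\dim\m-\dim\rr'>|E(\pi')|$.
\end{lm}

\begin{proof}
All weights of $B_{\pi'}$ are dominant. Moreover $B_{\pi'}$ has $O(t^{|E(\pi')|})$ terms of level at most $t$, counted with multiplicity. So equality bounds the transcendence degree of $Sy(\tilde\p)$ by $|E(\pi')|$.
\end{proof}

\section{Reductions.}\label{reductions}

\subsection{Four operations.}\label{ops}

Consider finite dimensional Lie algebras $\q$ graded by $\mathbb Q$ or $\mathbb Q^2$. A linear form has degree zero if it vanishes on the components of nonzero degree. We write $V(a)$ for a space $V$ placed in degree $a$. The following operations may be applied to $\q$ or to a direct summand of $\q$.
\begin{enumerate}
\item[(R1)] \emph{Regrade}: add to the grading the eigenvalues of $\ad h$, where $h\in\q$ has degree zero and $\ad h$ is diagonalisable with rational eigenvalues.
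\item[(R2)] Replace $\q$ by $\q_\eta$, where $\eta\in\q^*$ has degree zero.
\item[(R3)] Replace $\q$ by $\mathfrak z\oplus\q/\mathfrak z$ for a graded central ideal $\mathfrak z$, or by the abelian Lie algebra on the space $\q$.
\item[(R4)] Replace the derived subalgebra $\p'$ of a parabolic subalgebra by $\tilde\p'$.
\end{enumerate}

\begin{lm}
If one of these operations takes $\q$ to $\q_1$, then $Y(\q)$ has an exhaustive and separated algebra filtration by graded subspaces such that $\operatorname{gr}Y(\q)$ embeds in $Y(\q_1)$ as a graded algebra.
\end{lm}

\begin{proof}
Operation (R1) does not change the grading of $Y(\q)$. For (R3), use the powers of the ideal $\mathfrak zS(\q)$, or the inclusion $Y(\q)\subset S(\q)$. For (R4), argue as in subsection \ref{top}.

For (R2), filter by the order of vanishing at $\eta$. This respects the grading, since $\eta$ has degree zero. Let $f\in Y(\q)$ and write $f(\eta+\xi)=f_k(\xi)+\text{higher terms}$. For $x\in\q$ one has $df_{\eta+\xi}(x.\eta+x.\xi)=0$. The terms of degree $k-1$ in $\xi$ show that $f_k$ is constant along $\q.\eta=\q_\eta^\perp$, so $f_k\in S(\q_\eta)$. For $x\in\q_\eta$, the terms of degree $k$ show that $x.f_k=0$.
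\end{proof}

\subsection{A criterion.}\label{crit}

We write $\q\red[a_1,\dots,a_r]$ if finitely many operations take $\q$ to a Lie algebra $\q_1$ such that $Y(\q_1)$ is polynomial on homogeneous generators of degrees $a_1,\dots,a_r$. Exponents denote repetitions. For direct sums the lists are concatenated.

\begin{prop}
Suppose that $Sy(\tilde\p)=Y(\q)$, that the grading of $Y(\q)$ records the weights, and that $\q\red[\delta_\Gamma,\ \Gamma\in E(\pi')]$. Then equality holds in (\ref{bound}), and so does the conclusion of Theorem \ref{aim}(iv).
\end{prop}

\begin{proof}
By Lemma \ref{ops}, each operation can only increase the character, and the last character is $B_{\pi'}$. By Proposition \ref{top} all these characters are equal, and equal to $\ch Sy(\p)$. So all the embeddings of associated graded algebras are onto. The filtrations are finite on each weight space. Hence free homogeneous generators lift at each step, first up to $Sy(\tilde\p)$ and then to $Sy(\p)$.
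\end{proof}

\subsection{The algebra $\ee(V)$.}\label{eV}

Let $V$ have a nondegenerate symmetric or alternating form $(\,,)$. Let $\g(V)$ be the corresponding orthogonal or symplectic Lie algebra, and set $\ee(V)=\g(V)\ltimes V(1)$.

For any $\q$, let $\q[\varepsilon]=\q\otimes\Bbbk[\varepsilon]/(\varepsilon^2)$ be its Takiff algebra. As in \cite{RT}, the form $x+\varepsilon x'\mapsto\eta(x')$ has stabiliser $\q_\eta[\varepsilon]$.

\begin{lm}
Write $\dim V=2l+c$ with $c\in\{0,1\}$, and give $\varepsilon$ degree zero. Then $\ee(V)\red[1^c,2^l]$ and $\ee(V)[\varepsilon]\red[1^{2c},2^{2l}]$.
\end{lm}

\begin{proof}
This is clear if $l=0$. Otherwise write $V=\Bbbk v_-\oplus V'\oplus\Bbbk v_+$, where $v_\pm$ is a hyperbolic pair orthogonal to $V'$. Regrade so that the three summands have degrees $0,1,2$, and take $\eta=(v_+,\cdot)$. By (\ref{stab}), the stabiliser is a central extension of $\ee(V')$ by a line of degree $2$. This line is $\Bbbk v_+\subset V$ in the orthogonal case, and the line of transvections along $v_+$ in the symplectic case. Apply (R3) and induction. The same steps apply to the Takiff algebra.
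\end{proof}

Suppose that $V$ is symplectic. Set $w^*=(w,\cdot)$ for $w\in V$, and for $\xi\in\lsp(V)$ set
\[\Delta_w(\lambda;\xi)=\det\begin{pmatrix}\lambda-\xi&w\\ w^*&0\end{pmatrix}.\]
This is an even polynomial in $\lambda$ of degree $2l-2$. Its $l$ coefficients are invariants of $\ee(V)$, of degree $2$ in $w$.

For fixed $w\ne0$, these coefficients are algebraically independent functions of $\xi$. Indeed, if $\xi$ has distinct eigenvalues $\pm\lambda_i$, then $(w,(\lambda-\xi)^{-1}w)=\sum c_i/(\lambda^2-\lambda_i^2)$. The $c_i$ are arbitrary as $w$ varies, and $Sp(V)$ is transitive on $V\setminus\{0\}$. By the lemma, these coefficients therefore generate $Y(\ee(V))$.

\subsection{The algebras $\ff(V)$ and $\mathfrak c(V)$.}\label{fV}

Let $V$ be symplectic of dimension $2l$. Set $U=\Bbbk u_0\oplus V$ and embed $\ee(V)$ in $\lsl(U)$ as $\lsp(V)\oplus{\rm Hom}(V,\Bbbk u_0)$. Define
\[\ff(V)=\ee(V)\ltimes U,\qquad\mathfrak c(V)=\ee(V)\ltimes(U\oplus U^*).\]
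So $\ff(V)$ is the semi-direct product of $\lsp(V)$ with a Heisenberg algebra $V\oplus V\oplus\Bbbk u_0$.

\begin{lm}
\begin{enumerate}[(i)]
\item Grade $\ff(V)$ so that $\lsp(V)$ has degree $0$, $u_0$ has degree $1$, and both copies of $V$ are homogeneous. Then $Y(\ff(V))$ is polynomial on generators of degrees $1,2^l$.
\item Let $l\ge1$. Grade $\mathfrak c(V)$ by the degree in $U\oplus U^*$ and by the action of the projector of $U$ onto $\Bbbk u_0$. Then $Y(\mathfrak c(V))$ is polynomial on generators of degrees $(1,1)$, $(2,0)$, $(3,1)$, $(4,2)^{l-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
We use the elementary argument behind Igusa's lemma. Suppose that $\zeta,F_i\in Y(\q)$, that $Y(\q)\subset\Bbbk[\zeta^{\pm1},F_i]$, and that the $F_i$ are algebraically independent modulo $\zeta$. Then $Y(\q)=\Bbbk[\zeta,F_i]$.

(i) Write the points of $\ff(V)^*$ as $(\xi,a,u,\zeta)\in\lsp(V)\times V\times V\times\Bbbk$, where $\zeta$ is the function $u_0$. If $\zeta\ne0$, the Heisenberg group moves this point to a unique point with $a=u=0$. With suitably normalised identifications, $\xi$ then becomes
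\[\xi'=\xi+\zeta^{-1}(au^*+ua^*).\]
So $Y(\ff(V))[\zeta^{-1}]$ is generated by $\zeta^{\pm1}$ and the coefficients of $\det(\lambda-\xi')$. Set $M=(a\ \ u)\colon\Bbbk^2\to V$, and let $M^*$ have rows $a^*,u^*$. Then
\[-\zeta^2\det(\lambda-\xi')=\det\begin{pmatrix}\lambda-\xi&M\\ M^*&\zeta J\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
The coefficients of $\lambda^{2i}$, $0\le i<l$, are thus polynomial invariants of degree $2$. Where $\zeta=0$ and $(a,u)\ne0$, the determinant equals $\pm(a,u)^2\det(\lambda-\xi^\perp)$, with $\xi^\perp$ the compression of $\xi$ to $\langle a,u\rangle^\perp$. So these coefficients are algebraically independent modulo $\zeta$.

(ii) There are further coordinates $w\in V$, from the submodule $u_0^\perp\subset U^*$, and $\zeta^*\in\Bbbk$. The canonical element $f=\zeta\zeta^*\pm(u,w)$ of $U\otimes U^*$ is an invariant of degree $(2,0)$. Where $\zeta\ne0$ we use $f$ as a coordinate instead of $\zeta^*$. The Heisenberg group fixes $w$ and $f$. By subsection \ref{eV}, $Y(\mathfrak c(V))[\zeta^{-1}]$ is therefore generated by $\zeta^{\pm1}$, $f$ and the coefficients of $\Delta_w(\lambda;\xi')$.

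Up to sign, the leading coefficient multiplied by $\zeta$ is
\[\phi=\zeta(w,\xi w)+2(w,a)(u,w),\]
of degree $(3,1)$. As in (i), $\zeta^2\Delta_w(\lambda;\xi')$ is a bordered determinant, with border $(a\ \ u\ \ w)$. So its other $l-1$ coefficients are polynomial invariants of degree $(4,2)$. At $\zeta=0$ this determinant equals $\pm(a,u)^2\Delta_{w^\perp}(\lambda;\xi^\perp)$, where $w^\perp$ is the projection of $w$ to $\langle a,u\rangle^\perp$. For generic $a,u,w$, these $l-1$ coefficients are then algebraically independent functions of $\xi$. At $\zeta=0$, the functions $f$ and $\phi$ do not involve $\xi$ and are algebraically independent. The argument above applies.
\end{proof}

\section{Equality in the classical types.}\label{classical}

\subsection{The lower bound.}\label{cllower}

Let $\g=\g(U\oplus W\oplus U^*)$, with $U,U^*$ isotropic, $\dim U=s\ge1$ and $\dim W=n$. Let $\p$ be the stabiliser of $U$. Write $\mathsf B=\Lambda^2$ in the orthogonal case and $\mathsf B=S^2$ in the symplectic case. Then
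\[\rr=\gl(U)\oplus\g(W),\qquad\m=U\otimes W\oplus\mathsf B(U).\]
Set $\q=(\lsl(U)\oplus\g(W))\ltimes(\m)^a$, and let $\omega$ be the trace on $\gl(U)$. Unless $\g(W)=\so_2$, the algebra $\p$ is maximal and $\q=\tilde\p'$. Up to diagram automorphisms, all maximal parabolic subalgebras of types B, C, D arise in this way.

Set $m=\lfloor n/2\rfloor$ and $k=\lfloor(s-1)/2\rfloor$. Set $e=1$ if $s$ is even and $e=0$ otherwise. In units of $\omega$, the weights $\delta_\Gamma$ are
\begin{equation}\label{cl}
{\rm B}:\ [1^{1+e},2^{k+m}],\qquad{\rm C}:\ [1^{e},2^{k+m+1}],\qquad{\rm D}:\ [1^{3e},2^{k+m-e}],
\end{equation}
except in type D with $m=1$ and $s$ odd.

Indeed, the orbits $\{\alpha_i,\alpha_{s-i}\}$ with $i<s/2$ give $2\omega$, and $\{\alpha_{s/2}\}$ gives $\omega$. The nodes $\alpha_i$ with $i\ge s$ other than spin nodes give $2\omega$. The spin node of type B gives $\omega$. In type D with $m\ge1$ and $s$ even, each spin node is an orbit and gives $\omega$. If $m\ge2$ and $s$ is odd, they form one orbit, which gives $2\omega$. In type D with $m=0$ there is one change. If $s$ is even, $\{\alpha_s\}$ and $\{\alpha_1,\alpha_{s-1}\}$ each give $\omega$. If $s$ is odd, $\{\alpha_1,\alpha_{s-1},\alpha_s\}$ is an orbit and gives $2\omega$.

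\subsection{A first reduction.}\label{clfirst}

Choose decompositions $U=\Bbbk u_0\oplus U_1\oplus U_2$ and $W=W_1\perp W_2$ with $\dim U_1=\dim W_1$. Let $X\colon U\to W$ have kernel $\Bbbk u_0\oplus U_2$ and image $W_1$. Let $B\in\mathsf B(U)^*$ be a form with radical $\Bbbk u_0\oplus U_1$; in the orthogonal case this requires $\dim U_2$ to be even.

Grade $\q$ by the projector onto $\Bbbk u_0$. It differs from $\frac1s{\rm id}_U$ by an element of $\lsl(U)$, so invariants of weight $c\,\omega$ have degree $c$. The form $\eta=(X,B)\in\m^*$ has degree zero.

\begin{lm}
One has $\q_\eta=\mathfrak t\oplus\uu$, where
\[\mathfrak t=\ee(W_1)\ltimes\mathsf B(\Bbbk u_0\oplus U_1),\qquad\uu=\bigl(\ee(U_2)\oplus\g(W_2)\bigr)\ltimes\bigl((\Bbbk u_0\oplus U_2)\otimes W_2\bigr).\]
If $\dim W_1=2l+c$ with $c\in\{0,1\}$, then $\mathfrak t\red[1^{2c},2^{2l}]$ in the orthogonal case and $\mathfrak t\red[2^{2l+1}]$ in the symplectic case.
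\end{lm}

\begin{proof}
An element of $\la=\lsl(U)\oplus\g(W)$ fixing $\eta$ preserves $\ker X$, the radical of $B$, their intersection $\Bbbk u_0$, and $W_1,W_2$. It acts on $U/\ker X\simeq W_1$ through $\g(W_1)$, and on $U/\operatorname{rad}B\simeq U_2$ through $\g(U_2)$. Having trace zero, it kills $u_0$. Conversely these conditions suffice. So $\la_\eta=\ee(W_1)\oplus\ee(U_2)\oplus\g(W_2)$, with translation parts ${\rm Hom}(U_1,\Bbbk u_0)$ and ${\rm Hom}(U_2,\Bbbk u_0)$.

The space $(\la.\eta)^\perp$ contains $\mathsf B(\Bbbk u_0\oplus U_1)\oplus(\Bbbk u_0\oplus U_2)\otimes W_2$. Both spaces have dimension $\dim\m-\dim\la+\dim\la_\eta$, so they are equal. Now (\ref{stab}) gives the first assertion.

The subspace $\mathsf B(\Bbbk u_0)$ is central in $\mathfrak t$. It is zero in the orthogonal case and a line of degree $2$ in the symplectic case. The module $\mathsf B(\Bbbk u_0\oplus U_1)/\mathsf B(\Bbbk u_0)$ is the adjoint module of $\ee(W_1)$. So $\mathfrak t/\mathsf B(\Bbbk u_0)\simeq\ee(W_1)[\varepsilon]$, and Lemma \ref{eV} applies.
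\end{proof}

\subsection{Maximal parabolic subalgebras.}\label{clmax}

\begin{prop}
The algebra $\q$ reduces to the list (\ref{cl}) of its type. Hence Proposition \ref{crit} applies to every maximal parabolic subalgebra of type ${\rm B}$, ${\rm C}$ or ${\rm D}$.
\end{prop}

\begin{proof}
The following five cases cover all $(s,n)$.

(a) \emph{$s\le n+1$, with $s$ odd in the symplectic case.} Take $U_2=0$. Then $\dim W_1=s-1$ and $\uu=\ee(W_2)$, with $\dim W_2=n-s+1$.

(b) \emph{$s\ge n+1$, with $s-n$ odd in the orthogonal case.} Take $W_2=0$. Then $\dim W_1=n$ and $\uu=\ee(U_2)$, with $\dim U_2=s-n-1$.

(c) \emph{Orthogonal case, $s>n\ge1$, $s-n$ even.} Take $\dim W_2=1$. Then $\dim W_1=n-1$ and $\uu=\ff(U_2)\red[1,2^{(s-n)/2}]$.

(d) \emph{Symplectic case, $s\le n$, $s$ even.} Take $U_2=\Bbbk u_2$, so that $\dim W_1=s-2$. Then
\[\uu=(\Bbbk x\oplus\lsp(W_2))\ltimes(u_2\otimes W_2\oplus u_0\otimes W_2),\qquad xu_2=u_0 .\]
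Write $W_2=\Bbbk w_-\oplus W'\oplus\Bbbk w_+$ as in subsection \ref{eV}, and regrade by giving $w_\pm$ degree $\pm1$. The coordinate form of $u_0\otimes w_-$ pairs $\lsp(W_2)$ with $u_0\otimes W_2$, and $x$ with $u_2\otimes W_2$. Its stabiliser is $\lsp(W_2)_{w_+}\ltimes(u_2\otimes w_+^\perp)$. This is a central extension of $\ff(W')$ by a line of degree $2$. So $\uu\red[1,2^{(n-s+2)/2}]$.

In each of (a)--(d), the lists for $\mathfrak t$ and $\uu$ given by Lemmas \ref{clfirst}, \ref{eV} and \ref{fV} together form (\ref{cl}).

(e) \emph{Orthogonal case, $n=0$, $s\ge4$ even.} Write $U=U_0\oplus V$ with $\dim U_0=2$. Give $U_0$ degree $1/2$ and $V$ degree $0$. A form $B$ with radical $U_0$ has stabiliser
\[\Bbbk(1)\oplus\bigl((\lsl(U_0)\oplus\lsp(V))\ltimes(U_0\otimes V)\bigr).\]
Let $u_\pm$ be a basis of $U_0$. Write $V=\Bbbk v_-\oplus V'\oplus\Bbbk v_+$, and regrade by giving $v_\pm$ degree $\pm1/2$. In the second summand, the coordinate form of $u_-\otimes v_-$ has stabiliser
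\[\Bbbk t\ltimes\Bigl(\Bbbk x\oplus\bigl(\lsp(V)_{v_+}\ltimes(u_+\otimes v_+^\perp)\bigr)\Bigr).\]
Here $x\in\lsl(U_0)$ kills $u_+$, and $t$ is a diagonal element with $[t,x]\ne0$. The coordinate form of $x$ has degree zero, and passing to its stabiliser removes $t$ and $x$. What remains is a central extension of $\ff(V')$ by a line of degree $1$. So $\q\red[1^3,2^{(s-4)/2}]$, which is (\ref{cl}).
\end{proof}

\subsection{Two non maximal families in type D.}\label{famD}

\begin{prop}
Proposition \ref{crit} applies to the parabolic subalgebras listed in Theorem \ref{aim}(iii).
\end{prop}

\begin{proof}
Let first $\pi\setminus\pi'=\{\alpha_{N-1},\alpha_N\}$. This is the case $n=2$, $s=N-1$ of subsection \ref{cllower}.

Suppose that $s$ is even. For generic $y=(X,B)$, the form $B$ is nondegenerate on $\ker X$ and on its orthogonal $U_1\simeq W$. So $\rr_y$ is the sum of $\lsp(\ker X)$ and a copy of $\so(W)$ acting diagonally on $U_1$ and $W$. If $f\ne0$ is a semi-invariant of weight $\delta$, then $f(\cdot,y)\in S(\rr_y)$ is a nonzero semi-invariant of the reductive algebra $\rr_y$. So $\delta$ vanishes on $\rr_y$ and is a multiple of $\omega$. Hence $Sy(\tilde\p)=Y(\q)$, and Proposition \ref{clmax} concludes.

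Suppose that $s$ is odd. The $\delta_\Gamma$ are $\omega\pm\epsilon_N$, and $2\omega$ with multiplicity $(s-1)/2$. So $Sy(\tilde\p)=Y(\tilde\p')$. Take $\eta$ as in case (b), and use the diagonal $\so(W)$ as a second grading. The computation of Lemma \ref{clfirst} gives $\tilde\p'_\eta=\mathfrak t_0\oplus\ee(U_2)$, where $\dim U_2=s-3$ and $\mathfrak t_0$ is $\mathfrak t$ without $\so(W_1)$. The algebra $\mathfrak t_0$ has a basis $x_\pm,b,u_\pm$, with nonzero brackets $[x_\pm,b]=u_\pm$. Its invariants do not involve $b$, and are freely generated by $u_+$, $u_-$ and $x_+u_--x_-u_+$. These have weights $\omega\pm\epsilon_N$ and $2\omega$. Lemma \ref{eV} concludes.

Now let $N$ be even and $\pi\setminus\pi'=\{\alpha_1,\alpha_N\}$. Then $\tilde\p'=\lsl(U)\ltimes(U\oplus U^*\oplus\Lambda^2U)$, with $\dim U=N-1=2l+1$. Write $(a,b)$ for the weight $a\epsilon_1+b(\epsilon_2+\dots+\epsilon_N)$. The orbits $\{\alpha_N\}$, $\{\alpha_1\}$ and $\{\alpha_2,\alpha_{N-1}\}$ give $(1,1)$, $(2,0)$ and $(3,1)$. The other $l-1$ orbits give $(4,2)$. So $Sy(\tilde\p)=Y(\tilde\p')$. An alternating form on $U$ with radical $\Bbbk u_0$ has an open $SL(U)$-orbit. By (\ref{stab}) its stabiliser in $\tilde\p'$ is $\mathfrak c(V)$, and Lemma \ref{fV}(ii) concludes. The case $\{\alpha_1,\alpha_{N-1}\}$ follows by symmetry.
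\end{proof}

\section{Maximal parabolic subalgebras of exceptional type.}\label{exceptional}

In this section $\q=\tilde\p'$, graded by level. The level of $\delta_\Gamma$ is $d_\Gamma(z)+d_{j\Gamma}(z)$. The tables of \cite{B} give the following values.
\begin{equation}\label{levels}
\begin{array}{ll@{\qquad}ll}
(\G_2,2)&2,4&(\E_7,7)&3,3,6,6,9\\
(\F_4,1)&2,4,4,6&(\E_8,1)&4,8,8,12,16,20,24\\
(\E_6,2)&2,2,4,4,4,6&(\E_7,2)&7,7,14,21\\
(\E_7,1)&2,4,4,4,6,6,8&(\E_6,3)&10,20\\
(\E_6,1)&4,4,8&(\E_7,6)&4,4,8,8,12,16
\end{array}
\end{equation}
Up to symmetry, these are the exceptional cases of equality in Theorem \ref{aim}(ii).

\subsection{A first reduction.}\label{exfirst}

Regrade by $d=z+h$, with $h\in\h\cap\rr'$. An upper index $j$ denotes the $j$-eigenspace of $d$. Let $\eta$ be generic in $(\g_1^0)^*\simeq\g_{-1}^0$, and let $\s$ be its stabiliser in $\rr'^{\,0}$.

\begin{lm}
If $\s$ is semisimple, then for every $j$ the pairing $\rr'^{\,j}\times\g_1^{-j}\to\Bbbk$ defined by $\eta$ has maximal rank.
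\end{lm}

\begin{proof}
Complete $\eta$ to an $\lsl_2$-triple in $\g^0$ whose semisimple element $h_\eta$ lies in $\rr^0$. Then $h_\eta-2z\in(\rr^0)_\eta=\Bbbk d\oplus\s$. For the Killing form, $\s$ is orthogonal to $z$ and $d$, which centralise it, and to $h_\eta\in[\eta,\g]$. So $h_\eta\in2z+\Bbbk d$. The $\g_i^j$, for fixed $j$, are thus the weight spaces of the $\lsl_2$-module $\g^j$. Hence $\ad\eta\colon\rr^j\to\g_{-1}^j$ is injective or surjective. For $j\ne0$ one has $\rr^j=\rr'^{\,j}$. For $j=0$ the map is onto, and $d$ lies in its kernel.
\end{proof}

We take for $h$ a multiple of a fundamental coweight of $\rr'$, as in the table below. There $n_j$ stands for a space of dimension $n$ in degree $j$. The line H covers $(\G_2,2)$, $(\F_4,1)$, $(\E_6,2)$ and $(\E_7,1)$. In it, $J$ is the cubic Jordan algebra of dimension $q=1,6,9,15$ respectively, and $\mathfrak{str}\,J$ is its structure algebra. The generic stabilisers $\s$ are classical \cite{SK}.

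{\footnotesize
\[
\begin{array}{c|c|c|c|c|c}
&(\rr'^{\,0},\ \g_1^0)&\s&\rr'^{\,j},\ j>0&\g_1&\g_2\\ \hline
{\rm H}&(\mathfrak{str}\,J,\ J)&\operatorname{Der}J&q_2&1_{-2},q_0,q_2,1_4&1_2\\
(\E_6,1)&(\so_8\oplus\Bbbk,\ \Bbbk^8)&\so_7&8_2&8_0,8_2&0\\
(\E_7,7)&(\so_{10}\oplus\Bbbk,\ \Bbbk^{10})&\so_9&16_{3/2}&10_0,16_{3/2},1_3&0\\
(\E_8,1)&(\gl_7,\ \Lambda^3\Bbbk^7)&\G_2&21_4&7_{-4},35_0,21_4,1_8&7_0,7_4\\
(\E_7,2)&(\gl_3\oplus\lsl_4,\ \Bbbk^3\otimes\Lambda^2\Bbbk^4)&\lsl_2^2&12_{7/2}&4_{-7/2},18_0,12_{7/2},1_7&3_0,4_{7/2}\\
(\E_6,3)&(\gl_3\oplus\lsl_2^2,\ \Bbbk^3\otimes\Bbbk^2\otimes\Bbbk^2)&\lsl_2&6_5&2_{-5},12_0,6_5&3_0,2_5\\
(\E_7,6)&(\gl_3\oplus\lsl_2^3,\ \Bbbk^3\otimes\Bbbk^2\otimes\Bbbk^2)&\lsl_2^2&12_2,3_4&4_{-2},12_0,12_2,4_4&3_0,4_2,3_4
\end{array}
\]}

By the lemma and (\ref{stab}), $\q_\eta$ is found by comparing dimensions. It contains all of $\g_2$.

\subsection{The algebra $\G_2\ltimes\Bbbk^7$.}\label{g2}

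Let $\la=\G_2\ltimes V$ with $\dim V=7$. The parity of the height of the weights defines a $\mathbb Z_2$-grading of $\la$. Let $\bar\la$ be the contraction of $\la$ in which the odd part is made abelian.

\begin{lm}
\begin{enumerate}[(i)]
\item $\G_2\ltimes V(\nu)\red[2\nu,2\nu,3\nu]$.
\item If $\la$ has degree $0$ and $\varepsilon$ has degree $c$, then $\la[\varepsilon]\red[c,2c,3c,4c,5c,6c]$.
\item If the even and odd parts have degrees $0$ and $c$, then $\bar\la\red[2c,4c,6c]$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\alpha$ and $\beta$ be the short and long simple roots. Let $\eta_1$ and $\eta_2$ be the coordinate forms of $v_{-\alpha}\in V$ and $x_{-\beta}\in\G_2$, and set $\eta=\eta_1+\eta_2$.

One has $(\G_2.\eta_1)^\perp=\Bbbk v_\alpha$. The stabiliser $\kk\subset\G_2$ of $\eta_1$ is spanned by the coroot $h$ of $3\alpha+2\beta$ and the root vectors for
\[\pm(3\alpha+2\beta),\quad\alpha,\quad2\alpha+\beta,\quad3\alpha+\beta,\quad-\alpha-\beta,\quad-\beta .\]
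On $\kk$, the form $\eta_2$ pairs $h$ with $x_{-\beta}$, $x_{-3\alpha-2\beta}$ with $x_{3\alpha+\beta}$, and $x_{-\alpha-\beta}$ with $x_\alpha$. So $\la_\eta$ is an extension of $\kk_{\eta_2}=\langle x_{2\alpha+\beta},x_{3\alpha+2\beta}\rangle$ by $\Bbbk v_\alpha$.

Give $V$ degree $\nu$, and regrade so that $\alpha$ and $\beta$ have degrees $\nu+c$ and $c$. Then $\eta$ is supported in degree $-c$, and $\la_\eta$ has degrees $2\nu+c$, $2\nu+3c$, $3\nu+5c$. Taking $c=0$ gives (i). Taking $\nu=0$ and the form $x+\varepsilon x'\mapsto\eta(x')$ gives (ii).

For (iii), $\eta$ vanishes on the even part. So it defines the same alternating form on $\la$ and on $\bar\la$. Its stabiliser lies in heights $1,3,5$, hence in the odd part. Its degrees are therefore $c+c$, $3c+c$, $5c+c$.
\end{proof}

\subsection{The cases of equality.}\label{expos}

\begin{prop}
In each of the ten cases, $\q$ reduces to the list (\ref{levels}). Hence Proposition \ref{crit} applies.
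\end{prop}

\begin{proof}
\emph{Case} H. One has $\q_\eta=\Bbbk(2)\oplus\Bbbk(4)\oplus(\operatorname{Der}J\ltimes J^\circ(2))$, where $J^\circ$ is the trace zero part of $J$. This settles $q=1$. For $q=6,9,15$, the algebra $\operatorname{Der}J$ is $\so_3$, $\lsl_3$, $\lsp_6$. Pass to the stabiliser of an element $x\in J^\circ\simeq(J^\circ)^*$ with $x^3=0\ne x^2$, after regrading so that this form has degree zero.

The part of the stabiliser lying in $J^\circ$ is $\langle x,x^2\rangle$. It is central, with degrees $4,6$. The part lying in $\operatorname{Der}J$ is $0$, $\langle x,x^2\rangle$ and $\lsl_2\otimes\Bbbk[x]/(x^3)$ respectively, where now $x$ has degree $2$. The second of these gives $[2,4]$. In the third, take a standard basis $e,h,f$ of $\lsl_2$ and regrade by $2h$. The coordinate form of $f\otimes x^2$ has stabiliser $e\otimes\Bbbk[x]/(x^3)$, which gives $[4,6,8]$.

\emph{Case} $(\E_6,1)$. One has $\q_\eta=\so_7\ltimes\Bbbk^8(2)$, with the spin module. Regrade so that $\Bbbk^8$ becomes $1_0,3_{4/3},3_{8/3},1_4$. The coordinate form of $1_0$ has stabiliser $\Bbbk(4)\oplus\p_1'$, where $\p_1$ is the parabolic subalgebra $({\rm B}_3,3)$. Its weight $\omega$ has degree $3\cdot\frac43=4$. By (R4) and Proposition \ref{clmax}, $\p_1'\red[4,8]$.

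\emph{Case} $(\E_7,7)$. One has $\q_\eta=\Bbbk(3)\oplus(\so_9\ltimes\Bbbk^{16}(3/2))$. Regrade so that $\so_9=7_{-3}\oplus(\so_7\oplus\Bbbk)\oplus7_3$ and $\Bbbk^{16}=8_0\oplus8_3$. Take a non isotropic spinor in the dual of $8_0$. Its stabiliser in $\so_7\oplus\Bbbk$ is $\G_2$, and Clifford multiplication by it is injective on $7_{-3}$. So its stabiliser in $\so_9\ltimes\Bbbk^{16}$ is $\Bbbk(3)\oplus(\G_2\ltimes V(3))$. Apply Lemma \ref{g2}(i).

\emph{Case} $(\E_8,1)$. The kernel in $21_4$ is the adjoint module of $\G_2$. It maps $7_0$ to $7_4$ by the unique nonzero equivariant map, up to scalar. So $\q_\eta=\Bbbk(8)\oplus\la[\varepsilon]$, with $\varepsilon$ of degree $4$. Apply Lemma \ref{g2}(ii).

In the last three cases, let $R_i$ be the simple module of dimension $i+1$ over the first factor $\lsl_2$ of $\s$, and let $e,h,f$ be a standard basis of this factor. Let $M$ be the standard module of the second factor, with $M=\Bbbk$ for $(\E_6,3)$. The lowest positive component of $\rr'$ is $R_2\otimes R_1\otimes M$, and it meets $\q_\eta$ in $A=R_3\otimes M$. The first two components of $\g_2$ are $T=R_2$ and $D=R_1\otimes M$. The bracket $A\times T\to D$ is nonzero, since $A$ acts faithfully on $\g_2$.

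We use the following fact. A highest weight vector in $R_i\otimes R_j$ has a nonzero coefficient on every product of weight vectors of the right total weight. So a nonzero equivariant map $R_i\otimes R_j\to R_k$, followed by the coordinate form of the lowest vector, pairs nontrivially any two weight lines whose weights add up to $-k$.

\emph{Case} $(\E_7,2)$. One has $\q_\eta=\Bbbk(7)\oplus((\s\ltimes A)\ltimes(T\oplus D))$, with $A$ abelian and $[A,D]=0$. The second summand is $\bar\la$, with odd part $A\oplus D$ of degree $7/2$. Indeed the two algebras have the same $\s$-modules, and the equivariant map $A\otimes T\to D$ is unique up to scalar. Apply Lemma \ref{g2}(iii).

\emph{Case} $(\E_6,3)$. One has $\q_\eta=(\s\ltimes A(5))\ltimes(T\oplus D(5))$. Regrade by $5h$ and take the coordinate form of the lowest vector of $D$. It pairs $\s$ with $D$ and $A$ with $T$. The stabiliser is spanned by $e$ and the highest vector of $A$, of degrees $10$ and $20$.

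\emph{Case} $(\E_7,6)$. One has
\[\q_\eta=\Bbbk(4)\oplus\bigl((\s\oplus A(2)\oplus Z(4))\ltimes(T\oplus D(2)\oplus T'(4))\bigr),\qquad Z\simeq T'\simeq R_2 .\]
The brackets $Z\times T\to T'$ and $A\times D\to T'$ are nonzero, as one sees in the vector module $\g_2$ of $\so_{10}$. Regrade by $2h$ and take the coordinate form of the lowest vector of $T'$. It pairs $\langle e,h,f\rangle$ with $T'$, $Z$ with $T$, and $A$ with $D$.

In the second summand, its stabiliser is spanned by $\lsl(M)$, by $e$, by the subspaces $M(4)$ and $M(8)$ of $A$ of weights $1$ and $3$, and by the highest vectors of $T,T',Z$. These last three vectors are central, of degrees $4,8,8$. The quotient by them is
\[(\lsl(M)\oplus\Bbbk e)\ltimes(M(4)\oplus M(8)),\qquad[e,M(4)]=M(8).\]
Regrade by $8$ times the coroot of $\lsl(M)$, and take the coordinate form of the lowest vector of $M(8)$. Its stabiliser is spanned by the highest vectors of $M(4)$ and $\lsl(M)$, of degrees $12$ and $16$.
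\end{proof}

\subsection{The remaining cases.}\label{negative}

\begin{prop}
For every other maximal parabolic subalgebra of exceptional type, (\ref{bound}) is strict. Among them, $Sy(\tilde\p)$ is polynomial only for $(\G_2,1)$.
\end{prop}

\begin{proof}
For $(\G_2,1)$ one has $\rr'=\lsl_2$ and $\m=\Bbbk^2\oplus\Bbbk\oplus\Bbbk^2$. The generic stabiliser is trivial, so $Sy(\tilde\p)=S(\m)^{\rr'}$ by (\ref{inv}). This is polynomial on generators of levels $2,4$, whereas the $\delta_\Gamma$ have levels $4,6$.

For $(\F_4,4)$ and $(\E_8,8)$, the algebra $\q$ is $\so_7\ltimes(\Bbbk^8\oplus\Bbbk^7)$ and $(\E_7\ltimes\Bbbk^{56})\oplus\Bbbk$ respectively. In neither case is $Y(\q)$ polynomial, by \cite[Table 1, item 2b]{PY3}, which rests on \cite{Y}, and by \cite[Table 1, item 4a]{PY2}. In both cases every $\delta_\Gamma$ has level at least $4$. But there is a semi-invariant of level $2$, namely the quadratic form on $\g_1=\Bbbk^8$, respectively the highest root vector.

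For $(\E_7,3)$ and $(\E_8,7)$, one has $\rr'=\lsl_2\oplus\mathfrak l$, with $(\mathfrak l,J)=(\lsl_6,\Lambda^2\Bbbk^6)$ or $(\E_6,\Bbbk^{27})$, and
\[\g_1=\Bbbk^2\otimes J,\qquad\g_2=J^*,\qquad\g_3=\Bbbk^2 .\]
The algebra $S(\g_1)^{\mathfrak l}$ is freely generated by the four polarisations of the cubic form \cite{S}. So $S(\g_1\oplus\g_3)^{\rr'}$ is the algebra of covariants of a binary cubic, which is not polynomial. It is the part of $Y(\q)$ of degree zero in $\rr'$ and $\g_2$. If $Y(\q)$ were polynomial, it would have multihomogeneous free generators, and this part would be polynomial too.

In these two cases the $\delta_\Gamma$ have level at least $6$, and exactly one has level $6$. But there are two independent semi-invariants of level $6$: the cubic in $S(\g_2)$ and the invariant in $\g_1\otimes\g_2\otimes\g_3$.

Ten cases are left. Define $\kappa$ by $2\rho_\m=\kappa\varpi_s$.
{\footnotesize
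\[
\begin{array}{c|cccccccccc}
&\F_4,2&\F_4,3&\E_6,4&\E_7,4&\E_7,5&\E_8,2&\E_8,3&\E_8,4&\E_8,5&\E_8,6\\ \hline
\dim\m-\dim\rr'&9&9&10&27&18&29&47&71&65&44\\
\kappa&5&7&7&8&10&17&13&9&11&14
\end{array}
\]}
Every nonzero weight of $Sy(\tilde\p)$ is a positive integer multiple of $\varpi_s$. Since $\sum\delta_\Gamma=\kappa\varpi_s$, we get $|E(\pi')|\le\kappa$. So (\ref{bound}) is strict by Lemma \ref{obs}.

Suppose that $Y(\q)$ is freely generated by weight vectors $F_1,\dots,F_r$. The algebra $\q$ has no proper semi-invariants. So $r$ is its index, and by \cite[Proposition 5.2]{JS} the $dF_i$ are linearly independent outside a subset of codimension two. Let $\Pi$ be the Poisson tensor of $\q^*$, of rank $2l=\dim\q-r$. Using a volume form, view $\Lambda^l\Pi$ as an element of $S(\q)\otimes\Lambda^r\q$. It has level $2\rho_\m(z)$.

At a generic point $\xi$, both $\Lambda^l\Pi$ and $dF_1\wedge\dots\wedge dF_r$ span $\Lambda^r\q_\xi$. The latter has coprime coefficients, so $\Lambda^l\Pi=f\,dF_1\wedge\dots\wedge dF_r$ with $f$ a polynomial. Comparing levels gives $r\le\kappa$. This contradicts $r\ge\dim\m-\dim\rr'$.
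\end{proof}

\section{Non maximal parabolic subalgebras.}\label{nonmax}

\subsection{Types B, C and D.}\label{nmcl}

\begin{prop}
In types ${\rm B}$, ${\rm C}$ and ${\rm D}$, inequality (\ref{bound}) is strict for every non maximal $\p$ not listed in Theorem \ref{aim}(iii).
\end{prop}

\begin{proof}
Write $\rr=\gl(U_1)\oplus\dots\oplus\gl(U_k)\oplus\g(W)$. Set $s_i=\dim U_i$, and let $\omega_i$ be the trace on $\gl(U_i)$. In type D we take $\dim W=2$ if both spin nodes lie outside $\pi'$. If only one does, we may assume that it is $\alpha_N$; then $W=0$ and $s_k\ge2$. The case $k=1$ has been treated, so let $k\ge2$.

Set $W'=W\oplus\bigoplus_{i\ge3}(U_i\oplus U_i^*)$. A point of $\m^*$ determines a map $X\colon U_2\to W'$ and forms $B_i$ on the $U_i$. The function $\det(B_2+X^*X)$ is a semi-invariant of weight $2\omega_2$, which is not dominant. It is nonzero unless $\g$ is orthogonal, $W'=0$ and $s_2$ is odd.

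By Lemma \ref{obs} we may therefore assume that $k=2$, $W=0$ and $s_2\ge3$ is odd. The case $s_1=1$ is in the list, so let $s_1\ge2$. A point of $\m^*$ consists of $B_1$, $B_2$ and two maps $A\colon U_1\to U_2$ and $C\colon U_1\to U_2^*$. Here $A$ corresponds to the roots $\epsilon_i-\epsilon_j$. A dominant weight $a\omega_1+b\omega_2$ has $b\ge0$.

Let $s_1>s_2$ with $s_1$ odd. The Pfaffian of $B_1$ on $\ker A$ defines a semi-invariant of weight $\omega_1-\omega_2$, which is not dominant.

Let $s_1>s_2$ with $s_1$ even. Generically $AB_1^{-1}A^*\in\Lambda^2U_2$ has corank one. Its kernel is spanned by its vector of sub-Pfaffians $v\in U_2^*$. As $C$ varies, $M=CB_1^{-1}A^*$ is an arbitrary endomorphism of $U_2^*$. So $\det(v,Mv,\dots,M^{s_2-1}v)\ne0$. Multiplied by a power of the Pfaffian of $B_1$, it is a semi-invariant with $b=1-s_2<0$.

Let $s_1\le s_2$. The map sending a point to the triple of bilinear forms $(B_1,\,A^*B_2A,\,C^*A)$ on $U_1$ is dominant, the first two forms being alternating and the third arbitrary. The $SL(U_1)$-invariants of such triples give at least $s_1^2-s_1+1>s_1$ algebraically independent semi-invariants with $b=0$.

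On the other hand, $w_0'\alpha_N$ involves every $\alpha_i$ with $i>s_1$, and $(\delta_\Gamma,\alpha_N)\ge(d_\Gamma,w_0'\alpha_N)$. So $\delta_\Gamma$ has $b=0$ only if $\Gamma\subset\{\alpha_1,\dots,\alpha_{s_1}\}$. The part $b=0$ of $B_{\pi'}$ is thus the character of a polynomial algebra in at most $s_1$ variables. Comparing growth as in Lemma \ref{obs} shows that (\ref{bound}) is strict.
\end{proof}

\subsection{Exceptional types.}\label{nmex}

\begin{prop}
In the exceptional types, inequality (\ref{bound}) is strict for every non maximal $\p$.
\end{prop}

\begin{proof}
One has $\dim\m-\dim\rr'=\frac12(\dim\g-|\pi\setminus\pi'|-3\dim\rr')$. This exceeds the rank of $\g$ unless $\rr'$ has type ${\rm A}_4$ or ${\rm D}_4$ in $\E_6$, type ${\rm D}_5$ in $\E_7$, or type $\E_6$ in $\E_8$. By Lemma \ref{obs} only these cases remain. We list them by $\pi\setminus\pi'$, up to symmetry.

For $\{\alpha_1,\alpha_3\}$ in $\E_6$, $\{\alpha_6,\alpha_7\}$ in $\E_7$ and $\{\alpha_7,\alpha_8\}$ in $\E_8$, the root vector $x_{\alpha_1}$, $x_{\alpha_7}$, $x_{\alpha_8}$ respectively is a semi-invariant. For $\{\alpha_1,\alpha_6\}$ in $\E_6$ and $\{\alpha_1,\alpha_7\}$ in $\E_7$, the simple $\rr$-submodule of $\m$ containing $x_{\alpha_1}$, respectively $x_{\alpha_7}$, has an $\rr'$-invariant quadratic form. In these five cases the weight obtained does not involve every simple root, so it is not dominant.

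For $\{\alpha_1,\alpha_2\}$ in $\E_6$, the $\delta_\Gamma$ are $2\varpi_2$ and $6\varpi_1+6\varpi_2$. The highest root vector is a semi-invariant of weight $\varpi_2$, which does not occur in $B_{\pi'}$.
\end{proof}

\subsection{Partial results in type A.}\label{typeA}

Suppose that two blocks of $\rr$, other than the pair formed by the first and the last, have the same size. The determinant of the corresponding block of $\m$ then has a non dominant weight, so (\ref{bound}) is strict. The next result covers all Frobenius parabolic subalgebras with at least three blocks.

\begin{prop}
If $\p$ has index zero and $[\m,\m]\ne0$, then (\ref{bound}) is strict.
\end{prop}

\begin{proof}
The weight spaces of $Sy(\p)$ have dimension at most one. If equality holds, Proposition \ref{top} gives the same for $Sy(\tilde\p)$. So the $\delta_\Gamma$ are linearly independent, and $Sy(\tilde\p)$ is freely generated by irreducible elements $f_\Gamma$ of weights $\delta_\Gamma$. A rational invariant is a quotient of two semi-invariants of the same weight, hence is constant. So $\tilde\p$ has index zero.

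The Pfaffian of the Poisson tensor of $\tilde\p$ has weight $2\rho_\m=\sum\delta_\Gamma$. It therefore equals $\prod f_\Gamma$ up to a scalar, and is square free. So the rational symplectic form $\Omega$ on $\tilde\p^*$ has at most simple poles.

Let $D$ be the derivation of $\tilde\p$ which is zero on $\rr$ and the identity on $\m$, viewed as a vector field on $\tilde\p^*$. The form $\iota_D\Omega$ is closed and homogeneous of degree one. So it equals $dH$, where $H$ is its contraction with the Euler field. Since $dH$ has at most simple poles, $H$ has no poles and is linear. Thus $D$ is inner, and some element of $\rr$ acts on $\m$ as the identity. This element acts on $\m\subset\p$ as a derivation, which forces $[\m,\m]=0$.
\end{proof}

\subsection{Proof of the main theorem.}

Part (i) of Theorem \ref{aim} is given by Propositions \ref{finite} and \ref{top}. For maximal $\p$, the condition $[\m,[\m,\m]]=0$ means that $\alpha_s$ has coefficient at most $2$ in the highest root. So (ii) follows from Theorem \ref{lower} and Propositions \ref{clmax}, \ref{expos} and \ref{negative}. Part (iii) follows from Propositions \ref{famD}, \ref{nmcl} and \ref{nmex}. Part (iv) follows from Proposition \ref{crit}, and from Theorem \ref{lower} in type A.\qed

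\end{document}
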